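\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Kb}{\bar K}
\renewcommand{\phi}{\varphi}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title{Mazur's density conjecture for pure $t$-modules}
\author{Claude}
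\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a function field analogue of Mazur's conjecture on the real topology of
rational points on abelian varieties: on a pure uniformizable $t$-module with scalar
action on the tangent space, the closure of a bounded, finitely generated module of
algebraic points is open in its Zariski closure. For unbounded modules we prove the
analogue of Waldschmidt's density property. We apply this to the algebraic points in
the Julia set of a Drinfeld module, and obtain an algorithm that computes canonical
heights on Drinfeld modules exactly.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $J$ be an abelian variety of dimension $d$ over a real number field, let $\Gamma$
be a group of rational points of $J$, and let $B$ be its Zariski closure. Mazur's
conjecture for abelian varieties (\cite{Mazur}, \emph{see} \cite[Conj.~1]{Prasad})
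asserts that the closure of $\Gamma$ in $J(\R)$ is open in $B(\R)$. Since the
exponential map identifies $J(\R)^0$ with a real torus, Kronecker's theorem turns this
into the non-vanishing of certain determinants of periods and logarithms.
Waldschmidt \cite{Wald94} proved the conjecture when $J$ is simple and $\Gamma$ has rank
at least $d^2-d+1$. In a non-compact group $\Gamma$ may be infinite and discrete.
There Waldschmidt's density property predicts that algebraic points generate a dense
subgroup whenever real points satisfying the same relations do. For tori, statements of
both kinds follow from the conjectural algebraic independence of logarithms
(\cite{Prasad}, \cite[Conj.~4.20]{Wald04}).

Over function fields, the algebraic relations between logarithms on a single Drinfeld
module were determined by Papanikolas \cite{Pap} and by Chang and Papanikolas \cite{CP}.
Periods of several Drinfeld modules are studied, under extra hypotheses, in \cite{MN}.
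The density problem requires more. Already for one Drinfeld module over an extension of
the base field it involves all the conjugate modules at once, and quasi-periods too if
the extension is inseparable. We know of no earlier treatment of it. Here we prove the
analogues of both Mazur's and Waldschmidt's statements for pure $t$-modules of any
dimension, with no condition on the rank of $\Gamma$, on endomorphisms, or on
semisimplicity.

The two theorems are stated in section \ref{statement}. Section \ref{logs} contains
the transcendence result on which they rest, and they are proved in section
\ref{proof}. In section \ref{Drinfeld} we show that for many Drinfeld modules a single
local height already detects torsion, and in section \ref{heights} we show that local
and global canonical heights are computable.

\section{Statement}\label{statement}

Let $k$ be a field with $q$ elements, of characteristic $p$. Put $A=k[t]$,
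$K=k(\theta)$ and $K_\infty=k(\!(\theta^{-1})\!)$. Let $C$ be the completion of an
algebraic closure of $K_\infty$, let $\Kb$ be the algebraic closure of $K$ in $C$, and
put
\[
	K_0=\Kb\cap K_\infty .
\]
This field plays the role of the real algebraic numbers. We let $A$ act on $K$-vector
spaces through $t\mapsto\theta$.

In this paper a \emph{$t$-module} over a subfield of $C$ containing $K$ is a group
$E=\G_a^d$ with a $k$-linear action $\phi$ of $A$ of the form
\[
	\phi_t=\theta+A_1\tau+\cdots+A_n\tau^n ,
\]
where $\tau$ is the $q$-th power map and the $A_i$ are $d\times d$ matrices. Thus $t$
always acts on $\Lie E$ as the scalar $\theta$. There is a unique entire $k$-linear
power series $\exp\colon\Lie E(C)\to E(C)$ that is tangent to the identity and
$A$-linear, and it is functorial in $E$. We write $\Lambda$ for its kernel.

Following Anderson \cite{Anderson}, $E$ is \emph{abelian} if the module
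$M(E)=\Hom_k(E,\G_a)$ over $\Kb[t]$ is finitely generated, and \emph{uniformizable} if
$\exp$ is surjective. Anderson's notion of purity is recalled in section \ref{logs}. To
deal with inseparable extensions we allow an additive part as well.

\begin{definition}\label{admissible}
A $t$-module $E$ over a subfield of $\Kb$ is \emph{of pure type} if over $\Kb$ there is
an exact sequence of $t$-modules
\[
	0\to E''\to E\to E'\to 0
\]
in which $E'$ is abelian, uniformizable and pure, and $E''$ is a successive extension
of copies of $\G_a$ with $\phi_t=\theta$.
\end{definition}

Powers of a $t$-module of pure type are of pure type. So are products of Drinfeld
modules of the same rank.

\begin{example}\label{weil}
Let $R$ be a finite commutative $K_0$-algebra, and let
$\phi_t=\theta+a_1\tau+\cdots+a_r\tau^r$ with $r\geq1$, $a_i\in R$ and
$a_r\in R^\times$. Then $S\mapsto R\otimes_{K_0}S$ is a $t$-module $E$ over $K_0$, the
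Weil restriction of $\phi$. Let $\mathfrak n$ be the nilradical of $R\otimes\Kb$. The
quotient by $\mathfrak n$ is a product of Drinfeld modules of rank $r$, and $\phi_t$
acts as $\theta$ on $\mathfrak n^i/\mathfrak n^{i+1}$ for $i\geq 1$. Hence $E$ is of
pure type.
\end{example}

Let $E$ be of pure type over $K_0$. Put $V=\Lie E(K_\infty)$ and
$\Lambda_0=\Lambda\cap V$. The exponential maps every sufficiently small ball around
$0$ isometrically onto itself (as in \cite[Lemma~1]{Taelman}). It therefore induces a
homeomorphism of $V/\Lambda_0$ with an open sub-module
\[
	E(K_\infty)^0:=\exp(V)\subset E(K_\infty),
\]
which takes the place of the identity component. For $\Gamma\subset E(K_\infty)$ we
write $\overline\Gamma$ for the closure in the $\infty$-adic topology.

\begin{theorem}\label{mazur}
Let $E$ be of pure type over $K_0$. Let $\Gamma\subset E(K_0)$ be a finitely generated
$A$-module with Zariski closure $B$. If $\Gamma$ is bounded, then $\overline\Gamma$ is
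open in $B(K_\infty)$.
\end{theorem}

When $E(K_\infty)^0$ is compact, as is always the case for abelian varieties, this
takes the classical form.

\begin{corollary}\label{simple}
Assume moreover that $E(K_\infty)^0$ is compact, and that $0$ and $E$ are the only
smooth connected $A$-stable subgroups of $E$ over $K_0$. Then every non-torsion
algebraic point of $E(K_\infty)^0$ generates a dense sub-module of $E(K_\infty)^0$.
\end{corollary}

Boundedness cannot be omitted from Theorem \ref{mazur}, since integral points form a
discrete module. In general, if $\Gamma$ is finitely generated, then $\overline\Gamma$
contains $\exp(V_0)$ as an open sub-module for a unique $K_\infty$-subspace $V_0$ of
$V$ (Lemma \ref{kronecker}). We put $\dim\overline\Gamma=\dim V_0$. For
$y=(y_1,\ldots,y_n)\in E^n(K_\infty)$ we write $\Gamma_y=Ay_1+\cdots+Ay_n$.

\begin{theorem}\label{density}
Let $E$ be of pure type over $K_0$ and let $x\in E^n(K_0)$. Let $B$ be the Zariski
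closure of $Ax$ in $E^n$, and let $X$ be the open subset $x+\exp(\Lie B(K_\infty))$ of
$B(K_\infty)$.
\begin{enumerate}
\item For Haar-almost all $y\in X$ we have
$\dim\overline{\Gamma}_y=\dim\overline{\Gamma}_x$.
\item If $\overline{\Gamma}_y$ contains $E(K_\infty)^0$ for one $y\in X$, then so does
$\overline{\Gamma}_x$.
\end{enumerate}
\end{theorem}

\section{Logarithms of algebraic points}\label{logs}

The purpose of this section is to prove the following.

\begin{proposition}\label{trans}
Let $E$ be of pure type over $\Kb$. Let $u\in\Lie E(C)$ be such that $x=\exp(u)$ lies
in $E(\Kb)$, and let $B$ be the Zariski closure of $Ax$. If a homogeneous polynomial
$P$ with coefficients in $\Kb$ vanishes at $u$, then it vanishes on $u+\Lie B(C)$.
\end{proposition}

As in \cite{Pap,CP}, we lift the relation $P(u)=0$ to a relation between solutions of a
difference equation. We then analyse that relation by an argument of
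Ostrowski--Kolchin type \cite{Kolchin}; see \cite{Hardouin} for a Tannakian treatment
of such questions. In characteristic $p$ this argument yields only an additive
relation, and we use weights to extract a linear one. No information on the Galois
group of $E$ is needed.

Let $\TT\subset C[\![t]\!]$ be the ring of series converging on $|t|\leq1$, let $\LL$
be its fraction field, and put $F=\Kb(t)$. We denote by $g\mapsto g^{(i)}=\tau^ig$ the
automorphism of $\LL$ that raises the coefficients to the power $q^i$. The fixed field
of $\tau$ is $k(t)$ \cite[Lemma~3.3.2]{Pap}. We use two transcendence theorems.

\begin{itemize}
\item \emph{Anderson, Brownawell and Papanikolas}
\cite[Thm.~3.1.1, Prop.~3.1.3]{ABP}. Let $\Phi$ be a square matrix over $\Kb[t]$ whose
determinant vanishes at most at $\theta$, and let $\psi$ be a vector over $\TT$ with
$\psi^{(-1)}=\Phi\psi$. Then $\psi$ is entire, and every $\Kb$-linear relation between
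the entries of $\psi(\theta)$ is the specialization of a $\Kb[t]$-linear relation
between the entries of $\psi$.

\item \emph{Yu} \cite[Thm.~0.1]{Yu}. Let $E$ be a $t$-module over $\Kb$ such that, for
some $\rho$, we have $E[a]\cong(A/a)^\rho$ for all $a\neq0$. If $\exp(u)\in E(\Kb)$,
then the smallest subspace of $\Lie E(C)$ that is defined over $\Kb$ and contains $u$
is the tangent space of a smooth connected $A$-stable subgroup of $E$.
\end{itemize}

\subsection*{Generating functions}
Let $E''$ and $E'$ be as in Definition \ref{admissible}. The exponential of $E''$ is
bijective, and so is the action of each $a\neq0$ on $E''$. Hence $E$ and $E'$ have the
same periods and the same torsion. Also $M(E'')$ is a torsion $\Kb[t]$-module, so that
$F\otimes M(E)=F\otimes M(E')$.

For $m\in M(E)$ and $u\in\Lie E(C)$ put
\[
	\langle m,u\rangle=\sum_{i\geq0}m\bigl(\exp(\theta^{-i-1}u)\bigr)\,t^i\in\TT .
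\]
This is $\Kb$-linear in $m$, and
\begin{equation}\label{rules}
	\langle\tau m,u\rangle=\langle m,u\rangle^{(1)},\qquad
	\langle tm,u\rangle=t\langle m,u\rangle+m(\exp u).
\end{equation}
We recall the following facts from \cite[\S1, \S2]{Anderson} (\emph{see also}
\cite[Ch.~4]{NP}). The module $M(E')$ has a basis $m_1,\ldots,m_\rho$ over $\Kb[t]$,
and $E'[a]\cong(A/a)^\rho$ for $a\neq 0$. The matrix $\Theta$ defined by
$\tau m_i=\sum_j\Theta_{ij}m_j$ has as determinant a non-zero constant times a power of
$t-\theta$. Since $E'$ is uniformizable, $\Lambda$ has a basis
$\omega_1,\ldots,\omega_\rho$ and the matrix $(\langle m_i,\omega_j\rangle)$ lies in
$\GL_\rho(\TT)$.

Now let $u$ be as in Proposition \ref{trans}, and put
\[
	\Upsilon=\bigl(\langle\tau m_i,\omega_j\rangle\bigr)_{i,j},\qquad
	f=\bigl(\langle\tau m_i,u\rangle\bigr)_i .
\]
The entries converge for $|t|<|\theta|^q$, and (\ref{rules}) gives
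\begin{equation}\label{difference}
	\Upsilon=\Theta\Upsilon^{(-1)},\qquad f-\Theta f^{(-1)}\in\Kb[t]^\rho .
\end{equation}

\begin{lemma}\label{lift}
The matrix $\Upsilon(\theta)$ is invertible. Let $Y$ be a $\rho\times\rho$ matrix and
$Z$ a vector of indeterminates. Every $H\in\Kb[Y,Z,(\det Y)^{-1}]$ with
$H(\Upsilon(\theta),f(\theta))=0$ is the value at $t=\theta$ of some
$\tilde H\in\Kb[t,Y,Z,(\det Y)^{-1}]$ with $\tilde H(\Upsilon,f)=0$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the inverse transpose of
$\left(\begin{smallmatrix}\Upsilon&f\\0&1\end{smallmatrix}\right)$. By
(\ref{difference}) we have $\Psi^{(-1)}=\Phi\Psi$ for a matrix $\Phi$ over $\Kb[t]$
with $\det\Phi=\det\Theta$. So $\Psi$ is entire, which gives the first claim. Apply the
criterion of \cite{ABP} to the tensor powers of the vector of all entries of $\Psi$.
As one of these entries is $1$, every polynomial relation between the entries of
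$\Psi(\theta)$ lifts. Finally, $H$ times a suitable power of $\det Y$ is a polynomial
in the entries of $Y^{-1}$ and $Y^{-1}Z$.
\end{proof}

\begin{lemma}\label{residue}
There are a matrix $\delta$ and a vector $\kappa$ over $\Kb$ such that
\[
	(\omega_1,\ldots,\omega_\rho)=\delta\,\Upsilon(\theta),\qquad
	u=\delta f(\theta)+\kappa .
\]
\end{lemma}

\begin{proof}
Let $g_u=\sum_i\exp(\theta^{-i-1}u)t^i$. The difference $g_u-u/(\theta-t)$ converges
for $|t|<|\theta|^q$. The $\tau m_i$ form a basis of $F\otimes M(E)$. Expressing the
coordinate functions of $E$ in this basis and using (\ref{rules}), we find a matrix $D$
and a vector $\gamma$ over $F$ with
\[
	(g_{\omega_1},\ldots,g_{\omega_\rho})=D\Upsilon,\qquad g_u=Df+\gamma .
\]
As $\Upsilon(\theta)$ is invertible, $(\theta-t)D$ is regular at $\theta$, and then so
is $(\theta-t)\gamma$. Take their values at $\theta$ for $\delta$ and $\kappa$.
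\end{proof}

\subsection*{Weights}
Let $N$ be a finite dimensional $F$-vector space with a bijective semi-linear map
$\tau$. It is \emph{pure of weight} $w$ if $N\otimes_F\Kb(\!(t^{-1})\!)$ contains a
$\Kb[\![t^{-1}]\!]$-lattice $N_0$ with $\tau^aN_0=t^{aw}N_0$ for some $a>0$. Stable
subspaces, quotients and direct sums of spaces of weight $w$ have weight $w$. Weights
add under tensor products and change sign under duality, and a non-zero space has at
most one weight. In particular:
\begin{equation}\label{noinv}
	\text{a pure space of non-zero weight has no non-zero $\tau$-invariants.}
\end{equation}
That $E'$ is pure means that $F\otimes M(E')$ is pure, of some weight $w>0$.

Let $\cP\subset\LL$ be the field generated over $F$ by the entries of $\Upsilon$. Let
$S_n$ be the $F$-span of the monomials of degree $n$ in these entries. By
(\ref{rules}) the space $S_1$ is a quotient of $(F\otimes M(E'))^\rho$, so $S_n$ is
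pure of weight $nw$. For $n\in\Z$ let $\cP_n$ be the $F$-vector space of all fractions
$a/b$ with $a\in S_{m+n}$ and $0\neq b\in S_m$ for some $m$.

\begin{lemma}\label{weights}
\begin{enumerate}
\item A finite dimensional $\tau$-stable subspace $N\subset\cP_n$ is pure of weight
$nw$.
\item There is a field embedding $\iota\colon\cP\to\cP(\!(s)\!)$ with $\iota(g)=s^ng$
for $g\in\cP_n$. It commutes with $\tau$, where $\tau s=s$. For every $g\in\cP$ the
coefficient of $s^n$ in $\iota(g)$ lies in $\cP_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $0\neq b\in S_m$ with $bN\subset S_{m+n}$, and let $S\subset S_m$ be the span of
the $\tau^ib$. Since $(\tau^ib)N=\tau^i(bN)$, multiplication embeds $N$ equivariantly in
$\Hom_F(S,S_{m+n})$. This proves (1).

The $S_n$ have distinct weights, so their sum is direct and is a graded ring. Hence
$\iota$ is well defined on this ring, and it extends to the fraction field. The last
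claim follows by expanding $\sum a_is^i/\sum b_is^i$, with $a_i,b_i\in S_i$, in powers
of $s$.
\end{proof}

\begin{lemma}\label{independent}
There are $\alpha\in F^\rho$, $c\in k(t)^\rho$, a subspace $W\subset F^\rho$, and a
basis $\upsilon_1,\ldots,\upsilon_e\in\Upsilon k(t)^\rho$ of $\LL W$, such that
\[
	f=\alpha+\Upsilon c+h_1\upsilon_1+\cdots+h_e\upsilon_e
\]
with $h_1,\ldots,h_e\in\LL$ algebraically independent over $\cP$.
\end{lemma}

\begin{proof}
Put $Tv=\Theta v^{(-1)}$ for $v\in\LL^\rho$, so that $T(\Upsilon v)=\Upsilon v^{(-1)}$.
A $\tau$-stable subspace of $\LL^\rho$ has a basis in $k(t)^\rho$, namely its reduced
echelon basis. So a $T$-stable subspace of $\LL^\rho$ has a basis in
$\Upsilon k(t)^\rho$, and every $T$-invariant of the quotient by it lifts to
$\Upsilon k(t)^\rho$.

Choose a $T$-stable subspace $W\subset F^\rho$ of minimal dimension such that
\begin{equation}\label{minimal}
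	f\in F^\rho+\Upsilon k(t)^\rho+\LL W .
\end{equation}
This gives $\alpha$, $c$, the $\upsilon_i$ and the $h_i$. Put $f_1=\sum h_i\upsilon_i$.
By (\ref{difference}),
\[
	b:=f_1-Tf_1\in F^\rho\cap\LL W=W .
\]
Let $\xi_i\colon\LL W\to\LL$ be the coordinates with respect to the $\upsilon_i$, so
that $\xi_i(Tv)=\xi_i(v)^{(-1)}$. Let $N\subset\cP_{-1}$ be the $F$-span of the entries
of $\Upsilon^{-1}$. It is $\tau$-stable and contains each $\xi_i(W)$. In particular it
contains
\[
	\beta_i:=h_i-h_i^{(-1)}=\xi_i(b).
\]
Assume that the $h_i$ are algebraically dependent over $\cP$.

We first find an additive relation. Let $Q\in\cP[X_1,\ldots,X_e]$ be a monic polynomial
with $Q(h)=0$ whose leading monomial, in the graded lexicographic order, is as small as
possible. The polynomial $Q^{(-1)}(X-\beta)$ vanishes at $h$ and has the same leading
term, so it equals $Q$. It follows that $Q_0(X):=Q(X+h)$ is fixed by $\tau$, that is,
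$Q_0\in k(t)[X]$. Thus every Hasse derivative of $Q$ of positive order takes at $h$ a
value in $k(t)$. It has smaller degree than $Q$, so by minimality it is constant. This
means that $Q(X+X')=Q_0(X)+Q(X')$. Hence $Q_0=Q-Q(0)$ is a non-zero additive
polynomial, and $g:=Q_0(h)$ lies in $\cP$.

Next we separate the powers of $p$. Write
$Q_0=\sum_j\ell_j(X_1^{p^j},\ldots,X_e^{p^j})$ with linear forms $\ell_j$ over $k(t)$.
Fix $j$ with $\ell_j\neq0$ and put $n=p^j$. Apply $\iota$ to the identity
$g-g^{(-1)}=Q_0(\beta)$ and take the coefficient of $s^{-n}$. This gives
$g_1\in\cP_{-n}$ with
\[
	g_1-g_1^{(-1)}=\ell_j(\beta_1^n,\ldots,\beta_e^n).
\]
Let $\nu_1,\nu_2,\ldots$ be a basis of $N$, and let $N'$ be the $F$-span of the
$\nu_l^n$. Both $N'$ and $N'+Fg_1$ are finite dimensional $\tau$-stable subspaces of
$\cP_{-n}$, and $g_1$ is invariant modulo $N'$. By Lemma \ref{weights} and
(\ref{noinv}) we get $g_1\in N'$. Since $\ell_j(h_1^n,\ldots,h_e^n)-g_1$ is fixed by
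$\tau$, we obtain
\[
	\ell_j(h_1^n,\ldots,h_e^n)=c_0+\sum_l\gamma_l\,\nu_l^n,\qquad
	c_0\in k(t),\quad\gamma_l\in F .
\]
As $k$ and $\Kb$ are perfect, each coefficient in this identity can be written as
$\sum_{i<n}t^iy_i^n$, with the $y_i$ in $k(t)$ or in $F$ respectively. The elements
$1,t,\ldots,t^{n-1}$ are linearly independent over the field of $n$-th powers in
$C(\!(t)\!)$. Comparing the coefficients of a suitable $t^i$ and taking $n$-th roots,
we find a non-zero linear form $\ell$ over $k(t)$ and an element $\nu\in N$ with
$\ell(h)-\nu\in k(t)$.

Finally we shrink $W$. Put $\xi=\ell(\xi_1,\ldots,\xi_e)$. Then $\xi(W)$ is a non-zero
$\tau$-stable subspace of $N$, and it contains $\nu-\nu^{(-1)}=\xi(b)$. Applying
(\ref{noinv}) to $N/\xi(W)$ we get $\nu=\xi(\alpha_1)$ with $\alpha_1\in W$. The space
$W_1=W\cap\ker\xi$ is $T$-stable, is smaller than $W$, and contains
\[
	b-\alpha_1+T\alpha_1=(f_1-\alpha_1)-T(f_1-\alpha_1).
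\]
So $f_1-\alpha_1$ is $T$-invariant modulo $\LL W_1$, and therefore lies in
$\Upsilon k(t)^\rho+\LL W_1$. Then (\ref{minimal}) holds for $W_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trans}]
By Lemma \ref{residue} the polynomial $H(Y,Z)=P(\delta Z+\kappa)$ vanishes at
$(\Upsilon(\theta),f(\theta))$. Let $\tilde H$ be a lift as in Lemma \ref{lift}. By
Lemma \ref{independent},
\[
	\tilde H\bigl(\Upsilon,\ \alpha+\Upsilon c+\textstyle\sum_iX_i\upsilon_i\bigr)=0
\]
in $\cP[X_1,\ldots,X_e]$. Applying $\iota$ to the coefficients replaces $\Upsilon$ by
$s\Upsilon$ and $\upsilon_i$ by $s\upsilon_i$. Hence
\begin{equation}\label{orbit}
	\tilde H(s\Upsilon,\ \alpha+s\Upsilon c+v)=0\qquad
	\text{for all $s\in C^\times$ and $v\in\LL W$.}
\end{equation}

Let $\mathcal O$ be the local ring of $\Kb[t]$ at $\theta$. Choose a basis of
$\mathcal O^\rho$ whose first $e$ vectors span $W$, and let $W_\theta\subset C^\rho$ be
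the span of the values of these $e$ vectors at $\theta$. Changing $\alpha$ by an
element of $W$ affects neither (\ref{orbit}) nor the relation
$f-\alpha-\Upsilon c\in\LL W$. So we may assume that the first $e$ coordinates of
$\alpha$ vanish. The remaining ones agree with those of $f-\Upsilon c$. They are
regular at $\theta$, because elements of $k(t)$ have no pole there. We may therefore
specialize at $t=\theta$. Put
\[
	\lambda=\delta\,\Upsilon(\theta)c(\theta)\in K\Lambda,\qquad
	\alpha_0=\delta\alpha(\theta)+\kappa,\qquad
	U=C\alpha_0+\delta W_\theta .
\]
The space $U$ is defined over $\Kb$, and $u\in\lambda+U$. By (\ref{orbit}) we have
\[
	P(\alpha_0+s\lambda+\delta v)=0\qquad
	\text{for all $s\in C^\times$ and $v\in W_\theta$.}
\]
Since $P$ is homogeneous, it vanishes on a Zariski dense subset of $\lambda+U$, and
hence on all of $\lambda+U=u+U$.

It remains to see that $\Lie B\subset U$. Choose $a\neq0$ in $A$ with
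$a\lambda\in\Lambda$. The vector $a(u-\lambda)$ lies in $U$ and has exponential $ax$.
By Yu's theorem there is a smooth connected $A$-stable subgroup $B_1$ with
$a(u-\lambda)\in\Lie B_1\subset U$. Then $B_1$ contains $Aax$, which has finite index
in $Ax$. So $B_1$ contains the identity component of $B$.
\end{proof}

\section{Proof}\label{proof}

We begin with the function field form of Kronecker's theorem. Recall that the rank of
a discrete sub-$A$-module of a finite dimensional $K_\infty$-vector space equals the
dimension of its span.

\begin{lemma}\label{kronecker}
Let $N$ be a finitely generated $A$-module and $j\colon N\to V$ an $A$-linear map. For
a sub-module $N'$ put $r(N')=\dim K_\infty j(N')$. Let $V_0$ be the largest
$K_\infty$-subspace of the closure of $j(N)$.
\begin{enumerate}
\item The image of $N$ in $V/V_0$ is discrete.
\item $\dim V_0=\min\{\,r(N') : \rk N/N'=r(N)-r(N')\,\}$.
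\item $V_0=V$ if and only if $r(N')=\dim V$ whenever $\rk N/N'\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The closure $\Delta$ of the image of $N$ in $V/V_0$ contains no line. Suppose that it
contains non-zero elements $z_i\to0$. After passing to a subsequence, there are
integers $n_i$ such that $\theta^{n_i}z_i\to z\neq0$. For $c\in K_\infty$ let $a_i$ be
the polynomial part of $c\theta^{n_i}$. Then $a_iz_i\to cz$, so
$K_\infty z\subset\Delta$. This contradiction proves (1).

If $\rk N/N'=r(N)-r(N')$, then $N$ has discrete image in $V/K_\infty j(N')$, so
$V_0\subset K_\infty j(N')$. Now take $N'=j^{-1}(V_0)$. By (1), $j(N')$ is dense in
$V_0$ and $N/N'$ embeds discretely in $V/V_0$. So this $N'$ satisfies the condition,
and $r(N')=\dim V_0$. This proves (2).

If $V_0\neq V$, then by (1) there is an $N'$ of corank at most $1$ whose image does not
span $V/V_0$. Conversely, if $N'$ has corank at most $1$, then $N$ has discrete image
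in $V/K_\infty j(N')$, so that $V_0\subset K_\infty j(N')$. This proves (3).
\end{proof}

If $\Gamma\subset E(K_\infty)$ is finitely generated, then so is $\exp^{-1}(\Gamma)$.
As $\exp$ is continuous and open, the closure of this module is
$\exp^{-1}(\overline\Gamma)$. Lemma \ref{kronecker} thus justifies the definition of
$\dim\overline\Gamma$ in section \ref{statement}.

\begin{lemma}\label{subgroups}
Let $B$ be the Zariski closure of a sub-$A$-module of $E(K_0)$. Then $B$ is a smooth
$A$-stable subgroup over $K_0$, and $\exp(\Lie B(K_\infty))$ is an open sub-module of
$B(K_\infty)$. If $B_1,\ldots,B_n$ are subgroups of this kind with sum $B$, then
$\Lie B=\sum\Lie B_i$.
\end{lemma}

\begin{proof}
The group $B$ has a dense set of rational points. So it is geometrically reduced, and
hence smooth. Over $\Kb$ its identity component $B^\circ$ is isomorphic to some
$\G_a^e$ as a $k$-module scheme, and is therefore a $t$-module. By functoriality,
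$\exp$ restricts to the exponential of $B^\circ$, which is a local isomorphism at $0$.
So a small $y\in B(K_\infty)$ equals $\exp(z)$ for a small $z\in\Lie B(C)$. As $\exp$
is a bijection of small balls both over $C$ and over $K_\infty$, we have $z\in V$.

The addition map $\prod B_i^\circ\to B^\circ$ is a surjective homomorphism of smooth
groups. It is thus faithfully flat, and induces an injection of the completed local
rings at $0$. In the formal coordinates given by the exponentials it is the linear map
$\bigoplus\Lie B_i\to\Lie B$. This map must therefore be surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mazur}]
By Lemma \ref{subgroups} it suffices to show that $\overline\Gamma$ contains
$\exp(\Lie B(K_\infty))$, and it suffices to do so when $\Gamma=Ax$ is cyclic.

Since $\Gamma$ is bounded, it has finite image in the discrete module
$E(K_\infty)/E(K_\infty)^0$. So $ax=\exp(u)$ for some $a\neq0$ and $u\in V$. The image
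of $Au$ in $V/\Lambda_0$ is relatively compact. Its image in $V/K_\infty\Lambda_0$ is
then bounded, and hence $u\in K_\infty\Lambda_0$.

Apply Lemma \ref{kronecker} to $N=Au+\Lambda_0$. We have $V_0\subset K_\infty\Lambda_0$
and $\exp(V_0)\subset\overline\Gamma$. The images of $N$ and $\Lambda_0$ in $V/V_0$ are
discrete and both span $K_\infty\Lambda_0/V_0$. So both have rank
$\rk\Lambda_0-\dim V_0$. This has two consequences. First,
\begin{equation}\label{spanned}
	\text{$V_0$ has a basis $\lambda_1,\ldots,\lambda_m$ consisting of elements of
	$\Lambda_0$.}
\end{equation}
Second, after replacing $a$ and $u$ by a common multiple and changing $u$ by an element
of $\Lambda_0$, we may assume that $u\in V_0$.

Consider $(u,\lambda_1,\ldots,\lambda_m)\in\Lie E^{m+1}(C)$. Its exponential is
$(ax,0,\ldots,0)$. The Zariski closure of the module generated by this point has
tangent space $\Lie B\times0$. The minors of size $m+1$ of the matrix
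$(u,\lambda_1,\ldots,\lambda_m)$ vanish. By Proposition \ref{trans}, so do those of
$(u+z,\lambda_1,\ldots,\lambda_m)$ for every $z\in\Lie B(K_\infty)$. Hence
$\Lie B(K_\infty)\subset V_0$, as required.
\end{proof}

Since $\exp(V_0)\subset B(K_\infty)$, we have in fact $V_0=\Lie B(K_\infty)$ in this
proof. Corollary \ref{simple} follows from the theorem because $V$ has no proper open
sub-$A$-module.

\begin{proof}[Proof of Theorem \ref{density}]
Consider the finitely generated module
\[
	N=\bigl\{(a,v)\in A^n\times V : \textstyle\sum_ia_ix_i=\exp(v)\bigr\}.
\]
For $z\in\Lie B(K_\infty)\subset V^n$ define $j_z\colon N\to V$ by
$j_z(a,v)=v+\sum a_iz_i$. If $y=x+\exp(z)$, then $j_z(N)=\exp^{-1}(\Gamma_y)$. Let
$r_z$ be the function attached to $j_z$ in Lemma \ref{kronecker}. We claim that
\begin{equation}\label{ranks}
	r_z(N')\leq r_0(N')\qquad\text{for all $z$ and all $N'\subset N$.}
\end{equation}

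Choose generators $(a^1,v_1),\ldots,(a^m,v_m)$ of $N'$. The $a^l$ define a morphism
$\pi\colon E^n\to E^m$, and $u=(v_1,\ldots,v_m)$ satisfies $\exp(u)=\pi(x)$. The
Zariski closure $B'$ of $A\pi(x)$ contains $\pi(B)$, so $d\pi(z)\in\Lie B'$. The number
$r_z(N')$ is the rank of the $d\times m$ matrix $u+d\pi(z)$. By Proposition
\ref{trans}, every minor that vanishes at $u$ vanishes at $u+d\pi(z)$. This proves
(\ref{ranks}), and part (2) of the theorem follows from Lemma \ref{kronecker}(3).

A minor that does not vanish at $u$ gives a non-zero polynomial in $z$. So for each
$N'$, equality holds in (\ref{ranks}) outside a set of measure zero. There are only
countably many $N'$, so $r_z=r_0$ for almost all $z$. Part (1) now follows from Lemma
\ref{kronecker}(2).
\end{proof}

\section{The case of a Drinfeld module}\label{Drinfeld}

The \emph{filled Julia set} of a Drinfeld module $\phi$ is the set of $x\in C$ for
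which $Ax$ is bounded. It contains the torsion points, and it may contain many other
algebraic points. For instance, if $\phi_t=\theta+\tau$ and $\eta^{q-1}=-\theta$, then
it contains $\eta\,k[\![\theta^{-1}]\!]$, just as the unit circle contains many
algebraic numbers that are not roots of unity. In higher rank the situation can be
quite different.

\begin{theorem}\label{julia}
Let $\phi$ be a Drinfeld module of rank $r$ over $K_0$, with period lattice $\Lambda$.
Assume that $\End_{\Kb}(\phi)$ has rank less than $r$ over $A$, and that the absolute
Galois group of $K_\infty$ acts absolutely irreducibly on $K\Lambda$. Then every
algebraic point in the filled Julia set of $\phi$ is a torsion point.
\end{theorem}

\begin{proof}
Let $K'=K_\infty(\Lambda)$, a finite Galois extension with group $G$. Let $x=\exp(u)$
be algebraic with $Ax$ bounded. Then $K''=K'(u)$ is finite over $K_\infty$, and $\exp$
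identifies $K''/\Lambda$ with an open subgroup of $K''$. As in the proof of Theorem
\ref{mazur} it follows that $u\in K_\infty\Lambda$. In particular $x\in K'$.

By Krasner's lemma, $R=K'\cap\Kb$ is Galois over $K_0$ with group $G$, and
$R\otimes_{K_0}K_\infty=K'$. Let $E$ be the Weil restriction of $\phi$ from $R$ to
$K_0$, and let $B\subset E$ be the Zariski closure of $Ax$. Assume that $x$ is not
torsion, so that $m=\dim B>0$. By (\ref{spanned}) the space
$\Lie B(K_\infty)\subset K'$ is spanned by a sub-module $\Lambda'\subset\Lambda$ of
rank $m$. The map $z\mapsto(\sigma z)_{\sigma\in G}$ identifies $E$ with $\phi^G$ over
$\Kb$. So $\Lie B(C)\subset C^G$ is spanned by the vectors $(\sigma\lambda)_\sigma$
with $\lambda\in\Lambda'$.

Let $D\subset\Kb$ be the fraction field of $\End_{\Kb}(\phi)$. The coordinates on a
proper connected $A$-stable subgroup of a power of $\phi$ satisfy a non-trivial linear
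relation over $\End_{\Kb}(\phi)$ \cite[Thm.~1.3]{Yu}. Projecting away one coordinate at
a time, we see that $\Lie B$ is defined by linear equations over $D$. Hence the map
\[
	D^G\to\Hom_K(K\Lambda',K\Lambda),\qquad
	(c_\sigma)\mapsto\textstyle\sum_\sigma c_\sigma\sigma
\]
has rank $m$ over $D$. But $K[G]\to\End_K(K\Lambda)$ is surjective by Burnside's
theorem. So this map is surjective, and its rank is $mr/[D:K]>m$. This is a
contradiction.
\end{proof}

\begin{example}
Let $\phi_t=\theta+\theta^{-1}\tau+\tau^r$ with $r\geq2$. This module does not have
potentially good reduction at $\theta=0$, so its endomorphism ring has rank less than
$r$. Let $\eta^{q^r-1}=-\theta$. By Hensel's lemma, the reduction of $x/\eta$ modulo
the maximal ideal identifies $\phi[t]$ with $\mathbf F_{q^r}$. The Galois group of
$K_\infty$ acts through all maps $y\mapsto\zeta y^{q^i}$ with
$\zeta\in\mathbf F_{q^r}^\times$, and these span $\End_k(\mathbf F_{q^r})$. So the
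action on $\Lambda/t\Lambda$, and hence on $K\Lambda$, is absolutely irreducible.
Theorem \ref{julia} applies to every conjugate of a point. Thus a non-torsion algebraic
point of $\phi$ has unbounded orbit at \emph{every} place above $\infty$.
\end{example}

\section{Computing canonical heights}\label{heights}

Let $L$ be a global function field over $k$, and let $\phi$ be a Drinfeld module over
$L$, of any characteristic and with any coefficient ring. Choose a non-constant element
$t$ of that ring, and write $\phi_t=a_0+a_1\tau+\cdots+a_r\tau^r$ with $a_r\neq0$. The
local height of $x\in L$ at a place $v$ is \cite{Poonen}
\[
	\hat h_v(x)=\lim_{n\to\infty}q^{-rn}\max\{0,-v(\phi_{t^n}(x))\}.
\]
Denis's canonical height \cite{Denis} is a weighted sum of the $\hat h_v(x)$, to which
only the poles of $x$ and of the $a_i$ contribute. The definition gives approximations
to any precision. It does not tell us whether $\hat h_v(x)$ is zero: at an infinite
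place $\phi_t$ expands the filled Julia set, and a point close to that set can stay
bounded for an arbitrarily long time before it escapes. We are not aware of an earlier
algorithm that decides this.

\begin{theorem}\label{algorithm}
There is an algorithm which, given $L$, $\phi$, $v$ and $x\in L$, outputs the rational
number $\hat h_v(x)$. Hence the canonical height of $x$ can be computed exactly.
\end{theorem}

\begin{proof}
Put $x_n=\phi_{t^n}(x)$. If $-v(x_n)$ exceeds an explicit bound, then the leading term
of $\phi_t$ dominates from that point on, the orbit escapes, and
\[
	\hat h_v(x)=q^{-rn}\Bigl(-v(x_n)-\frac{v(a_r)}{q^r-1}\Bigr).
\]
If this never happens, then the orbit is bounded and $\hat h_v(x)=0$. So it suffices to
describe a search that halts if and only if the orbit is bounded. We then run that
search alongside the iteration.

Assume first that $v(a_0)\geq0$. Then an explicit ball around $0$ is stable under
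$\phi_t$. Since $L_v$ is locally compact, the orbit is bounded if and only if $x_n-x_m$
lies in this ball for some $n\neq m$. We search for such a pair.

Now assume that $v(a_0)<0$. Put $\theta=a_0$, so that $L$ is finite over $K$ and $v$
lies above $\infty$. An element of $K_0$ is a simple root of a polynomial over $K$, and
can be specified by that polynomial and a sufficiently good approximation. In this
presentation we can enumerate $K_0$, compute in it, test equality, and expand elements
to any precision.

Let $E$ be the $t$-module of Example \ref{weil} for $R=L\otimes_KK_0$, with coordinates
given by a basis of $L$ over $K$. Then $E(K_\infty)=\prod_{v'\mid\infty}L_{v'}$. The
idempotent $e_v$ of the factor $L_v$ lies in $R$, because the equation $e^2=e$ has only
finitely many solutions over $C$. To find it, choose $z\in L$ with $v(z-1)>0$ and
$v'(z)>0$ at the other infinite places. Then run through $R$ until an idempotent $e$
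appears with $v'(e-z)>0$ for all $v'\mid\infty$. We must now detect whether the orbit
of $y=e_vx\in E(K_0)$ is bounded. We search for the following data:
\begin{enumerate}
\item polynomials $g_1,\ldots,g_l$ over $K_0$ that vanish at $y$, together with
polynomial identities $g_i\circ\phi_t=\sum_jb_{ij}g_j$;
\item a finite union of balls $\Omega\subset E(K_\infty)$ containing $y$;
\item a partition of $\Omega$ into finitely many balls with centres in $E(K)$, on each
of which the Taylor expansion at the centre shows, by the ultrametric inequality,
either that $\phi_t$ maps the ball into $\Omega$ or that some $g_i$ has no zero on it.
\end{enumerate}
Such data can be enumerated and checked. If they exist, then the set of common zeros of
the $g_i$ in $\Omega$ is bounded, is stable under $\phi_t$, and contains $y$. So the
orbit is bounded.

Conversely, assume that $Ay$ is bounded, and let the $g_i$ generate the ideal of its
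Zariski closure $B$. This gives (1). By Theorem \ref{mazur} the compact set
$\overline{Ay}$ is open in $B(K_\infty)$. It therefore equals $\Omega\cap B(K_\infty)$
for some $\Omega$ as in (2). Every point of $\Omega$ is then either mapped into
$\Omega$ by $\phi_t$, or fails to be a zero of some $g_i$. By continuity and
compactness, every sufficiently fine partition of $\Omega$ satisfies (3).
\end{proof}

\begin{remarks}
\begin{enumerate}
\item The proof gives no bound for the running time. An explicit lower bound for a
non-zero local height would give one.
\item We have not treated $t$-modules of mixed weights, nor those for which $t-\theta$
acts non-trivially on the tangent space. Purity enters through Lemma \ref{weights}. In
characteristic zero the analogue of Theorem \ref{mazur} fails for certain semi-abelian
varieties \cite{Bertrand}, so some restriction on the weights is to be expected.
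\item Nothing here bears on Mazur's conjecture over number fields, where no counterpart
of the criterion of \cite{ABP} is known for abelian logarithms.
\end{enumerate}
\end{remarks}

\end{document}
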